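# A short proof of Doryn's 4-valent formula for the $c_2$ invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doryn expressed the $c_2$ invariant of a graph with a 4-valent vertex through two Dodgson polynomials and four edge-deleted graphs. The core of his proof is a long elimination showing that a certain intersection of four hypersurfaces has $0 \bmod q$ points. We observe that this intersection is the locus where one rectangular matrix has dependent columns, and we obtain the congruence by counting kernel vectors. This gives a short, elementary proof of the formula and extends it to any four edges of any graph with at least four vertices.

## 1. Statement and previous work

Graphs may have loops and multiple edges, and may be disconnected. Deleting an edge keeps its endpoints. The graph polynomial of $G=(V,E)$ is
$$\Psi_G=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}\alpha_e .$$
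Let $\mathcal E$ be the signed edge–vertex incidence matrix with one vertex column removed, and put
$$M_G=\begin{pmatrix}\operatorname{diag}(\alpha_e)&\mathcal E\\ \mathcal E^{T}&0\end{pmatrix}.$$
The matrix-tree theorem says that $\det M_G=\pm\Psi_G$ [Br, §2.2].

For a matrix $A$, let $A(I,J)$ be $A$ with the rows $I$ and the columns $J$ deleted. For edge sets with $|I|=|J|$, the *Dodgson polynomial* is $\Psi_G^{I,J}=\det M_G(I,J)$. This agrees with the usual definition up to a sign, which affects no point count. Its variables are all $\alpha_e$ with $e\notin I\cup J$, whether or not they occur. We write $13$ for $\{1,3\}$, $Ie$ for $I\cup\{e\}$, and so on.

Fix a prime power $q$. For polynomials in $m$ variables, let $[f_1,\dots,f_k]$ be the number of common zeros in $\mathbb F_q^m$, and let
$$\langle f_1,\dots,f_k\rangle=q^m-[f_1,\dots,f_k]$$
be the number of points where they do not all vanish. If $|V|\ge3$ and $|E|\ge 2$, then $q^2$ divides $[\Psi_G]$ (we reprove this in Lemma 6). One defines $c_2(G)=[\Psi_G]/q^2 \bmod q$.

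**Theorem 1 (Doryn's formula).** *Let $G$ have $N$ edges, at least four vertices, and a 4-valent vertex with distinct incident edges $1,2,3,4$. If $N\geq5$, then*
$$[\Psi_G]\equiv-q^2\Big([\Psi_G^{13,24},\Psi_G^{14,23}]+\sum_{i=1}^4c_2(G\setminus i)\Big)\pmod{q^3}.\tag{1}$$
*If $N=4$, then (1) holds after adding $q^2$ to the right side.*

This is the main theorem of [D1], where it is stated for $|V|\ge5$. The condition $N\ge5$ is tacit there, and the last sentence of Theorem 1 shows that it is necessary. Among connected graphs with $|V|\geq 5$, it excludes only the star $K_{1,4}$.

**Previous work.** The analogous formula for a 3-valent vertex is due to Schnetz [Sch, Theorem 2.9] and Brown–Schnetz [BS, Lemma 24]. Formulas for arbitrary edges are known when $N$ is at least twice the loop number [BS, Corollary 28 and Theorem 29]. That condition fails for 4-regular graphs.

The only earlier proof of (1) that I know is Doryn's. He writes $\Psi_G=a\alpha_1\alpha_2+b\alpha_1+c\alpha_2+d$, and his main difficulty is to show that
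$$[a,b,c,d]\equiv0\pmod q.\tag{2}$$
This occupies all of [D1, §5] and follows the method of [D2]. It uses an elimination formula for systems of polynomials, a family of identities special to a 4-valent vertex, spanning forest polynomials, the 3-valent formula, the Chevalley–Warning theorem modulo $q$, and an auxiliary graph.

**What is new.** We replace that whole argument by Lemmas 4 and 5 below, and use none of the tools just listed. The only results we quote are the matrix-tree theorem and Dodgson's determinant identity. The proof shows that (2) does not depend on the 4-valent vertex. It therefore gives the following more general relation, which I have not found in the literature.

**Theorem 2.** *For any four distinct edges $1,2,3,4$ of any graph $G$ with at least four vertices,*
$$\sum_{S\subseteq\{1,2,3,4\}}\langle\Psi_{G\setminus S}\rangle\equiv-q^2\,\langle\Psi_G^{13,24},\Psi_G^{14,23}\rangle\pmod{q^3}.$$

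At a 4-valent vertex the terms with $|S|\ge2$ vanish modulo $q^3$, and Theorem 1 follows.

## 2. Three lemmas

The first lemma is a symmetric form of Stembridge's two-variable reduction ([St]; see also [Sch, Corollary 2.8]).

**Lemma 3.** *Let $I,J$ be edge sets of equal size in a graph $H$, and let $e,f\notin I\cup J$ be distinct edges. Write $\Psi_H^{I,J}=a\alpha_e\alpha_f+b\alpha_e+c\alpha_f+d$, where $a,b,c,d$ are polynomials in the remaining variables. Then*
$$\sum_{S\subseteq\{e,f\}}\langle\Psi^{I,J}_{H\setminus S}\rangle=q\,\langle\Psi_H^{Ie,Jf}\,\Psi_H^{If,Je}\rangle+q^2\langle a,b,c,d\rangle .$$

*Proof.* Reordering edges changes Dodgson polynomials only by signs, so let $e,f$ come first. Let $A$ be $M_H(I,J)$ with $\alpha_e=\alpha_f=0$. Then
$$a=\det A(ef,ef),\quad b=\det A(e,e),\quad c=\det A(f,f),\quad d=\det A.\tag{3}$$
Dodgson's (Desnanot–Jacobi) identity states that these minors of a square matrix satisfy $ad-bc=-\det A(e,f)\det A(f,e)$. Thus $ad-bc=-\Psi_H^{Ie,Jf}\Psi_H^{If,Je}$.

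Deleting an edge deletes its row and column from $M_H$. So the four polynomials on the left side of the lemma are
$$a\alpha_e\alpha_f+b\alpha_e+c\alpha_f+d,\qquad a\alpha_f+b,\qquad a\alpha_e+c,\qquad a.$$
Fix the remaining variables and put $B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The four polynomials are the values $uBw^T$, where $u$ is $(\alpha_e,1)$ or $(1,0)$, and $w$ is $(\alpha_f,1)$ or $(1,0)$. We are therefore counting the pairs $(u,w)\in\mathbb P^1(\mathbb F_q)^2$ with $uBw^T\neq0$.

Each $u$ with $uB\ne0$ has $q$ partners $w$. The count is thus $q^2+q$, $q^2$ or $0$, according as $B$ has rank $2$, $1$ or $0$. Sum over the remaining variables. ∎

The second lemma is the key step. Counting pairs of a point and a kernel vector is a familiar device. It underlies Bloch's incidence variety (see [BDSW]) and is used in [BSY, §3]. Here we apply it to rectangular submatrices of $M_H$.

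**Lemma 4.** *Let $I,J$ be disjoint edge sets of $H=(V,E)$, not necessarily of equal size, with $|J|\le|V|-2$. Put $R=E\setminus(I\cup J)$. Then the number $r$ of points $\alpha\in\mathbb F_q^R$ at which $M_H(I,J)$ has linearly independent columns is divisible by $q$. In particular, if $|I|=|J|$, then $q$ divides $\langle\Psi_H^{I,J}\rangle$.*

*Proof.* Let $K$ be the number of pairs $(\alpha,z)$ with $M_H(I,J)z=0$. A kernel has one element if the columns are independent, and a multiple of $q$ elements otherwise. Hence $K\equiv r\pmod q$.

Now split $z=(x,y)$ into edge and vertex coordinates, and extend $x$ by zero on $J$. The equations are
$$\mathcal E^Tx=0,\qquad(\mathcal Ey)_e=0\ \ (e\in J),\qquad\alpha_ex_e+(\mathcal Ey)_e=0\ \ (e\in R).$$
For fixed $(x,y)$, the equation indexed by $e\in R$ has exactly one solution $\alpha_e$ if $x_e\ne0$, and has $0$ or $q$ solutions if $x_e=0$. Therefore
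$$K\equiv\#\{x:\ \mathcal E^Tx=0,\ x|_J=0,\ x_e\ne0\text{ for all }e\in R\}\cdot\#\{y:\ (\mathcal Ey)|_J=0\}\pmod q.$$
The last set is a vector space of dimension at least $|V|-1-|J|\ge1$. So $q$ divides $K$. ∎

The third lemma is standard linear algebra.

**Lemma 5.** *Let $A$ be a symmetric matrix over any field. The columns indexed by a set $C$ are independent if and only if the principal submatrix $A[D]$ is invertible for some $D\supseteq C$.*

*Proof.* If $A[D]$ is invertible, then the columns $D$ of $A$ are independent. Conversely, extend the columns $C$ to a set of columns $D$ that is a basis of the column space. By symmetry, the rows $D$ span the row space. So a vector supported on $D$ and killed by $A[D]$ is killed by $A$, and is therefore zero. ∎

## 3. Proof of Theorem 2

Let $H$ be a graph with distinct edges $1,2$. Since $M_H$ is symmetric, $\Psi_H^{1,2}=\Psi_H^{2,1}$. So Lemma 3 with $I=J=\emptyset$ reads
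$$\sum_{S\subseteq\{1,2\}}\langle\Psi_{H\setminus S}\rangle=q\,\langle\Psi_H^{1,2}\rangle+q^2\langle a,b,c,d\rangle.\tag{4}$$

By (3), $a,b,c,d$ are exactly those principal minors of the symmetric matrix $M_H|_{\alpha_1=\alpha_2=0}$ that contain every index other than $1,2$. By Lemma 5, at any point,
$$(a,b,c,d)\neq(0,0,0,0)\iff M_H(\emptyset,12)\text{ has independent columns}.$$
If $H$ has at least four vertices, Lemma 4 now shows that $q$ divides $\langle a,b,c,d\rangle$. This is Doryn's congruence (2), in complementary form and for any two edges.

Apply (4) to the four graphs $H=G\setminus T$ with $T\subseteq\{3,4\}$, and add. Then apply Lemma 3 to $\Psi_G^{1,2}$ and the edges $3,4$. With $P=\Psi_G^{13,24}$ and $Q=\Psi_G^{14,23}$, the two steps give
$$\sum_{S\subseteq\{1,2,3,4\}}\langle\Psi_{G\setminus S}\rangle\equiv q\sum_{T\subseteq\{3,4\}}\langle\Psi_{G\setminus T}^{1,2}\rangle\equiv q^2\langle PQ\rangle\pmod{q^3}.$$
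Finally, $\langle PQ\rangle=\langle P\rangle+\langle Q\rangle-\langle P,Q\rangle$, and $q$ divides both $\langle P\rangle$ and $\langle Q\rangle$ by Lemma 4. ∎

## 4. Proof of Theorem 1

We need two well-known facts ([Sch, §2.1], [BS, §3.1]). We include proofs to keep the argument self-contained.

**Lemma 6.**

(a) *If $H$ has at least three vertices, then $q^2$ divides $\langle\Psi_H\rangle$.*

(b) *If $H$ has at least four vertices, one of which carries no loop and has valency at most 2, then $q^3$ divides $\langle\Psi_H\rangle$.*

*Proof.* (a) Use induction on the number of edges. With fewer than two edges, $H$ is disconnected and $\langle\Psi_H\rangle=0$. Otherwise use (4). Its right side is divisible by $q^2$ by Lemma 4, and so are the terms with $S\neq\emptyset$ by induction.

(b) If the vertex is isolated, then $\langle\Psi_H\rangle=0$. If it has a single edge $e$, then $\Psi_H=\Psi_{H/e}$. If it has two edges $e,f$, then every spanning tree contains one or both, and $\Psi_H$ is $\Psi_{H/e}$ with $\alpha_f$ replaced by $\alpha_e+\alpha_f$. In the last two cases $\langle\Psi_H\rangle=q\langle\Psi_{H/e}\rangle$, and (a) applies to $H/e$. ∎

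Now let $1,2,3,4$ be the edges at a 4-valent vertex of $G$. If $|S|\ge2$, this vertex has valency at most 2 in $G\setminus S$. By Lemma 6(b), Theorem 2 reduces to
$$\langle\Psi_G\rangle+\sum_{i=1}^4\langle\Psi_{G\setminus i}\rangle\equiv-q^2\langle P,Q\rangle\pmod{q^3}.$$
Since $N\ge4$, we have $\langle\Psi_G\rangle\equiv-[\Psi_G]$ and $\langle\Psi_{G\setminus i}\rangle\equiv-q^2c_2(G\setminus i)$ modulo $q^3$. Also $\langle P,Q\rangle=q^{N-4}-[P,Q]$. Hence
$$[\Psi_G]\equiv q^{N-2}-q^2\Big([P,Q]+\sum_{i=1}^4c_2(G\setminus i)\Big)\pmod{q^3}.$$
The term $q^{N-2}$ vanishes modulo $q^3$ if $N\ge5$, and equals $q^2$ if $N=4$. ∎
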